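\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title[Almkvist's partition polynomials]{The complete classification of unimodality for Almkvist's partition polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the polynomials
$$
F_{r,n}(q)=\prod_{k=1}^n\frac{1-q^{rk}}{1-q^k}\qquad(r\ge2,\ n\ge1).
$$
Mao, Shi and Zhu recently proved Almkvist's conjecture that $F_{r,n}(q)$ is unimodal if $r$ is even or $n\ge11$. We replace this sufficient condition by a necessary and sufficient one. Unimodality fails exactly when $r$ is odd and $n\in\{2,4\}$, and for ten further pairs $(r,n)$, which we list. We also strengthen the conclusion. For all $r\ge2$ and $n\ge5$, the coefficients are strictly log-concave apart from a number of end terms that is bounded independently of $r$ and $n$. For large $n$, we obtain the higher Tur\'an inequalities, and we extend Almkvist's conjecture to multiplicity bounds that depend on the part.
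\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A polynomial $a_0+a_1q+\cdots+a_Dq^D$ is called \emph{unimodal} if its coefficients first weakly increase and then weakly decrease. It is \emph{strictly log-concave at $j$} if $a_j^2>a_{j-1}a_{j+1}$. This inequality is the case $d=2$ of the strict \emph{Tur\'an inequalities of order $d$}, which say that a Jensen polynomial $\sum_{i=0}^d\binom di a_{j+i}X^i$ has $d$ distinct real zeros.

These properties have been studied for many partition functions. Nicolas~\cite{Nic78} and DeSalvo and Pak~\cite{DP15} showed that the partition function $p(j)$ is strictly log-concave for $j\ge26$. Griffin, Ono, Rolen and Zagier~\cite{GORZ19} proved that it eventually satisfies the Tur\'an inequalities of every order. See Craig and Pun~\cite{CP} and Zheng~\cite{Zhe26} for partitions with bounded multiplicities, and Gajdzica~\cite{Gaj} for partitions with parts in a fixed finite set.

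We are concerned with partitions in which both the parts and the multiplicities are bounded. For $r\ge2$ and $n\ge1$, write
$$
F_{r,n}(q)=\prod_{k=1}^n\bigl(1+q^k+\cdots+q^{(r-1)k}\bigr)=\sum_{j=0}^{D_{r,n}}A_{r,n}(j)q^j,
\qquad D_{r,n}=\frac{(r-1)n(n+1)}2 .
$$
Different proofs of the unimodality of $F_{2,n}(q)$ were found by Hughes~\cite{Hug77}, Stanley~\cite{Sta80}, and Odlyzko and Richmond~\cite{OR82}. Almkvist conjectured the following statement in 1985 and verified it for $3\le r\le20$ and $r=100,101$; see~\cite{Alm89}. Mao, Shi and Zhu settled the remaining cases with computer assistance.

\begin{theorem}[{\cite[Theorem 1.2]{MSZ26}}]\label{thm:MSZ}
If $r$ is even or $n\ge11$, then $F_{r,n}(q)$ is unimodal.
\end{theorem}

For odd $r$ and $n\le10$, both behaviours occur. The case $n=1$ is trivial. Abdallah and McDaniel~\cite[Theorem 1]{AM} showed that $F_{r,2}(q)$ is not unimodal for any odd $r$, whereas $F_{r,3}(q)$ is unimodal for every $r$ by~\cite[Proposition 3.1]{MSZ26}. This leaves the seven infinite families $4\le n\le10$. Our main result decides all of them.

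\begin{theorem}\label{thm:main}
Let $r\ge2$ and $n\ge1$. Then $F_{r,n}(q)$ fails to be unimodal if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] $r$ is odd and $n\in\{2,4\}$;
\item[\rm(ii)] $n=6$ and $r\in\{3,5,7,11,15,19,23\}$;
\item[\rm(iii)] $r=3$ and $n\in\{8,9,10\}$.
\end{enumerate}
\end{theorem}

Thus Almkvist's threshold $11$ is needed only for $r=3$. It drops to $7$ for $r\ge4$ and to $5$ for $r\ge24$. Any single exception can of course be found by expanding the product; the content of the theorem is that the list is complete. We use the three results just quoted. The rest of the proof needs only the short tables in Appendix~\ref{app}, which can be checked by hand.

Our second result strengthens the conclusion of Theorem~\ref{thm:MSZ}.

\begin{theorem}\label{thm:lc}
There is an absolute constant $C$ such that, for all $r\ge2$ and $n\ge5$,
\begin{equation}\label{eq:lc}
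A_{r,n}(j)^2>A_{r,n}(j-1)A_{r,n}(j+1)\qquad\text{for } C\le j\le D_{r,n}-C .
\end{equation}
Moreover, for all but finitely many pairs $(r,n)$ with $n\ge5$,
\begin{equation}\label{eq:strict}
A_{r,n}(4)<A_{r,n}(5)<\cdots<A_{r,n}(\lfloor D_{r,n}/2\rfloor).
\end{equation}
Both assertions become false if $n=4$ is allowed.
\end{theorem}

For large $n$, the multiplicity bounds need not be equal, and log-concavity extends to all orders.

\begin{theorem}\label{thm:general}
For every $d\ge2$ there is a constant $C_d$ with the following property. Let $r_1,\dots,r_n\ge2$ be integers, let $K=\max_kr_k/\min_kr_k$, and write
$$
F(q)=\prod_{k=1}^n\frac{1-q^{r_kk}}{1-q^k}=\sum_{j=0}^DA(j)q^j .
$$
If $n\ge C_dK^2$, then $F(q)$ is unimodal, and $\sum_{i=0}^d\binom diA(j+i)X^i$ has $d$ distinct real zeros for $C_d\le j\le D-d-C_d$.
\end{theorem}

We do not compute $C$ or $C_d$. The proofs of Theorems~\ref{thm:lc} and~\ref{thm:general} do not use Theorem~\ref{thm:MSZ}.

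Here is an outline. As in~\cite{MSZ26}, we study first differences by induction on $n$ and express them through restricted partition functions. The induction step there requires about $rn/2$ inequalities. In Section~\ref{sec:prelim} we show that the $n$ inequalities nearest the centre suffice, and that the induction survives a mild failure of unimodality at the previous step. We then decompose the central differences into Sylvester waves. Sections~\ref{sec:low} and~\ref{sec:mid} treat $4\le n\le6$ and $7\le n\le10$, and Section~\ref{sec:finish} finishes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:lc} and~\ref{thm:general} are proved in Section~\ref{sec:lc}.

\section{Preliminaries}\label{sec:prelim}
Put $N=n(n+1)/2$. Extend $A_{r,n}$ by zero to all integers, and let
$$
B_{r,n}(j)=A_{r,n}(j)-A_{r,n}(j-1).
$$
Separating the last factor of $F_{r,n}(q)$ gives
\begin{equation}\label{eq:Brec}
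B_{r,n}(j)=\sum_{i=0}^{r-1}B_{r,n-1}(j-in).
\end{equation}
Until the end of Section~\ref{sec:finish}, $r=2s+1\ge3$ is odd, so that $D_{r,n}=2sN$. The letters $t$ and $v$ denote elements of $\mathbb Z+\frac12$, and we set
\begin{equation}\label{eq:t}
b_n(t)=B_{r,n}(j),\qquad\text{where } j=sN+\tfrac12-t .
\end{equation}
Since $A_{r,n}(j)=A_{r,n}(D_{r,n}-j)$, we have $b_n(-t)=-b_n(t)$. Also, $F_{r,n}(q)$ is unimodal if and only if $b_n(t)\ge0$ for all $t>0$. The recurrence~\eqref{eq:Brec} becomes
\begin{equation}\label{eq:brec}
b_n(t)=\sum_{i=-s}^sb_{n-1}(t+in).
\end{equation}
We often use that $b_n(t)$ is an integer, so that $b_n(t)>-1$ implies $b_n(t)\ge0$.

\subsection{An induction criterion}
\begin{proposition}\label{prop:ind}
Let $n\ge2$, and suppose that
\begin{enumerate}
\item[\rm(a)] $b_{n-1}(v)\ge0$ for all $v>n$;
\item[\rm(b)] for each $0<v<n$, either $b_{n-1}(n-v)\ge0$ or $b_{n-1}(v)+b_{n-1}(v+n)\ge0$.
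\end{enumerate}
Let $t_0\ge0$ be an integer. If $b_n(t)\ge0$ for $t_0<t<t_0+n$, then $b_n(t)\ge0$ for all $t>t_0$.

Conditions {\rm(a)} and {\rm(b)} hold whenever $b_{n-1}(v)\ge0$ for all $v\ge n/2$.
\end{proposition}
\begin{proof}
It is enough to show that $t>0$ and $b_n(t)\ge0$ imply $b_n(t+n)\ge0$. Put $v=t+n-sn$. By~\eqref{eq:brec} and the oddness of $b_{n-1}$,
\begin{align}
b_n(t+n)&=b_n(t)+b_{n-1}(t+n+sn)+b_{n-1}(n-v),\label{eq:tel}\\
b_n(t+n)&=b_{n-1}(v)+b_{n-1}(v+n)+\sum_{i=2}^{r-1}b_{n-1}(v+in).\label{eq:win}
\end{align}
If $b_{n-1}(n-v)\ge0$, then all three terms on the right of~\eqref{eq:tel} are nonnegative. Otherwise $v>0$ by (a). Then $b_{n-1}(v)+b_{n-1}(v+n)\ge0$, by (b) if $v<n$ and by (a) if $v>n$. The remaining terms of~\eqref{eq:win} are nonnegative by (a).

For the last assertion, use the first alternative of (b) when $v\le n/2$ and the second when $v>n/2$.
\end{proof}

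\subsection{An exact expression for $b_n(t)$}
Following~\cite[Section 3.2]{MSZ26}, define $u_\ell$ and $c_n(m)$ by
$$
\prod_{k=1}^n(1-z^k)=\sum_{\ell=0}^Nu_\ell z^\ell,\qquad \prod_{k=2}^n\frac1{1-q^k}=\sum_{m\ge0}c_n(m)q^m,
$$
with $c_n(m)=0$ for $m<0$. Then
\begin{equation}\label{eq:uc}
B_{r,n}(j)=\sum_{\ell=0}^Nu_\ell\,c_n(j-r\ell).
\end{equation}

We recall Sylvester's decomposition of $c_n(m)$ into waves~\cite{Syl57}. Let $\zeta=e^{2\pi ia/d}$ have order $d\le n$, and let $h$ be the number of multiples of $d$ in $\{2,\dots,n\}$. With $k$ running over $2,\dots,n$, put
\begin{align*}
\alpha_\zeta&=\prod_{d\mid k}\frac1k\ \prod_{d\nmid k}\frac1{1-\zeta^k},\\
G_\zeta(z)&=\prod_{d\mid k}\frac{kz/2}{\sinh(kz/2)}\ \prod_{d\nmid k}\frac1{\cosh(kz/2)+i\cot(\pi ak/d)\sinh(kz/2)} .
\end{align*}
Then $G_\zeta(z)=\exp(-i\kappa_\zeta z-\lambda_\zeta z^2+O(z^3))$, where
\begin{equation}\label{eq:kappa}
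\kappa_\zeta=\frac12\sum_{d\nmid k}k\cot\frac{\pi ak}d,\qquad
\lambda_\zeta=\sum_{d\mid k}\frac{k^2}{24}+\sum_{d\nmid k}\frac{k^2}{8\sin^2(\pi ak/d)} .
\end{equation}

\begin{lemma}\label{lem:waves}
Let $m>1-N$ be an integer and $x=m+(N-1)/2$. Then
$$
c_n(m)=\sum_{d=1}^nW_d(m),\qquad
W_d(m)=\sum_{\zeta\text{ of order }d}\alpha_\zeta\zeta^{-m}\,[z^{h-1}]\,e^{xz}G_\zeta(z).
$$
\end{lemma}
\begin{proof}
The function $q^{-m-1}\prod_{k=2}^n(1-q^k)^{-1}$ is $O(q^{-2})$ at infinity, so its residues sum to zero. The residue at $0$ is $c_n(m)$. At $\zeta$, substitute $q=\zeta e^{-z}$ and use
$$
1-\zeta^ke^{-kz}=e^{-kz/2}\bigl((1-\zeta^k)\cosh(kz/2)+(1+\zeta^k)\sinh(kz/2)\bigr).
$$
The residue there is $-\alpha_\zeta\zeta^{-m}[z^{h-1}]e^{xz}G_\zeta(z)$, as required.
\end{proof}

Let $y_\ell=N/2-\ell$, and define
$$
V_n(z)=\sum_{\ell\le N/2}\nu_\ell z^\ell=\sum_{\ell<N/2}u_\ell z^\ell+\tfrac12u_{N/2}z^{N/2},
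$$
where the last term is absent if $N$ is odd. Let $0<t<(N-1)/2$, with $j$ as in~\eqref{eq:t}. For $m=j-r\ell$ we have $x=ry_\ell-t$. Hence the terms of~\eqref{eq:uc} with $\ell\ge N/2$ vanish, while Lemma~\ref{lem:waves} applies to those with $\ell\le N/2$. Therefore
\begin{equation}\label{eq:S}
b_n(t)=\sum_{d=1}^nS_d,\qquad S_d=\sum_\ell\nu_\ell W_d(j-r\ell).
\end{equation}

To evaluate $S_1$ and $S_2$, put
$$
M_a^\pm=\sum_\ell(\pm1)^\ell\nu_\ell y_\ell^a,\qquad Q_i^\pm(t)=[z^i]\,e^{-tz}G_{\pm1}(z).
$$
With $h=\lfloor n/2\rfloor$, expanding $e^{ry_\ell z}$ gives $S_2=(-1)^j\Omega$ and
\begin{equation}\label{eq:S12}
S_1=\frac1{n!}\sum_{a=0}^{n-2}\frac{M_a^+r^a}{a!}Q^+_{n-2-a}(t),\qquad
\Omega=\frac1{2^{n-1}h!}\sum_{a=0}^{h-1}\frac{M_a^-r^a}{a!}Q^-_{h-1-a}(t).
\end{equation}
Half of these terms vanish. Indeed, $u_{N-\ell}=(-1)^nu_\ell$ and $N+n\equiv h\pmod2$. Thus $2M_a^+$ for $a\equiv n\pmod 2$, and $2M_a^-$ for $a\equiv h\pmod2$, equal the $a$th derivative at $z=0$ of
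$$
\sum_{\ell=0}^N(\pm1)^\ell u_\ell e^{y_\ell z}=e^{Nz/2}\prod_{k=1}^n\bigl(1-(\pm1)^ke^{-kz}\bigr).
$$
This function has a zero of order $n$ for the upper sign and of order $h$ for the lower sign. So only $M^+_{n-3},M^+_{n-5},\dots$ and $M^-_{h-1},M^-_{h-3},\dots$ contribute to~\eqref{eq:S12}. These numbers and the polynomials $V_n$ are listed in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:main} for odd $r\ge7$ and $4\le n\le6$}\label{sec:low}
In this section and the next, $r\ge7$ is odd. Let $\chi(m)=1,-1,0$ for $m\equiv0,1,2\pmod3$, respectively.

\subsection{The case $n=4$}
\begin{proposition}\label{prop:4}
We have $b_4(3/2)<0$, so $F_{r,4}(q)$ is not unimodal. However, conditions {\rm(a)} and {\rm(b)} of Proposition~\ref{prop:ind} hold for $n=5$.
\end{proposition}
\begin{proof}
The number of partitions of $k\ge0$ into parts at most $3$ is the integer nearest to $(k+3)^2/12$. Since squares are congruent to $0,1,4$ or $9$ modulo $12$, it exceeds $(k+3)^2/12$ by an amount in $[-\frac13,\frac14]$. The identity
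$$
\sum_{m\ge0}c_4(m)q^m=\frac{1+q^3}{(1-q^2)(1-q^4)(1-q^6)}
$$
now shows that
$$
-\frac13\le c_4(m)-\frac1{48}\Bigl(m+\frac92+\frac32(-1)^m\Bigr)^2\le\frac14\qquad(m\ge2).
$$

Let $0<t\le17/2$. Then $j=5r-\frac92-t$ satisfies $2r+2\le j<5r$, and~\eqref{eq:uc} gives
$$
b_4(t)=c_4(j)-c_4(j-r)-c_4(j-2r).
$$
With $\varepsilon=\frac32(-1)^j$, we obtain $|b_4(t)-R(t)|<1$, where
$$
48R(t)=(5r-t+\varepsilon)^2-(4r-t-\varepsilon)^2-(3r-t+\varepsilon)^2=4r(t+3\varepsilon)-(t+\varepsilon)^2 .
$$
For $t=\frac12,\frac32,\dots,\frac{17}2$, the values of $12R(t)$ are
$$
5r-1,\ \ -3r,\ \ 7r-4,\ \ -r-1,\ \ 9r-9,\ \ r-4,\ \ 11r-16,\ \ 3r-9,\ \ 13r-25 .
$$
Hence $b_4(\frac32)<0$, and $b_4(t)\ge0$ for all these $t$ other than $\frac32$ and $\frac72$. As $F_{r,3}(q)$ is unimodal, Proposition~\ref{prop:ind} with $n=t_0=4$ gives $b_4(t)\ge0$ for all $t>4$. Finally,
$$
b_4(\tfrac32)+b_4(\tfrac{13}2)>\frac{8r-16}{12}-2>0,\qquad
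b_4(\tfrac72)+b_4(\tfrac{17}2)>\frac{12r-26}{12}-2>0 .
$$
So the second alternative of (b) holds for every $0<v<5$.
\end{proof}

\subsection{The case $n=5$}
\begin{proposition}\label{prop:5}
The polynomial $F_{r,5}(q)$ is unimodal.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:ind} and~\ref{prop:4}, it suffices to prove $b_5(t)>-1$ for $0<t<5$. In this range, \eqref{eq:S12} gives
$$
S_1=\frac{r^2t}{32}+\frac{3t}{80}-\frac{t^3}{360}>\frac{r^2t}{32}-\frac1{10},\qquad \Omega=\frac{7r}{32}.
$$
By Lemma~\ref{lem:waves}, $W_3(m)=\chi(m)/9$ and $W_4(m)=\cos(\pi m/2)/8$, while $5W_5(m)=1,-1,0,0,0$ for $m\equiv0,1,2,3,4\pmod5$. The polynomial $V_5$ is congruent to $2$ modulo each of $z^3-1$ and $z^5-1$, and to $1-z$ modulo $z^2+1$. Therefore
$$
S_3+S_4+S_5=2W_3(j)+2W_5(j)\pm\tfrac18 .
$$
This has absolute value less than $3/4$. It is positive for $t=1/2$, because then $j=15s$. Consequently
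$$
b_5(\tfrac12)>\frac{r(r-14)}{64}-\frac1{10}\ge-\frac{49}{64}-\frac1{10}>-1,
$$
and for $3/2\le t<5$ we have $b_5(t)>r(3r-14)/64-\frac1{10}-\frac34>-1$.
\end{proof}

\subsection{The case $n=6$}
\begin{proposition}\label{prop:6}
We have $b_6(t)\ge0$ for all $t\ge3/2$. Moreover, $b_6(1/2)<0$ if and only if $r\in\{7,11,15,19,23\}$.
\end{proposition}
\begin{proof}
Let $0<t\le13/2$, so that $j=21s+\frac12-t$. By~\eqref{eq:S12},
$$
S_1=\frac{29r^3t}{1920}+\frac{rt(45-2t^2)}{2880},\qquad
\Omega=\frac{755r^2}{3840}+\frac{79-6t^2}{1152}.
$$
The last fraction has absolute value less than $1/6$.

By Lemma~\ref{lem:waves}, $W_3(m)$ is the sum of $x\chi(m)/54$ and a function of period $3$. Over the classes $\ell\equiv0,1,2\pmod3$, the sums of $\nu_\ell$ are $0,0,0$, and the sums of $\nu_\ell y_\ell$ are $9,-3,-3$. Hence
$$
S_3=\frac r{54}\bigl(9\chi(j)-3\chi(j-r)-3\chi(j-2r)\bigr)=\delta r\chi(j),
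$$
where $\delta=1/18$ if $3\mid r$, and $\delta=2/9$ otherwise. The other three sums are bounded.
\begin{itemize}
\item We have $W_4(m)=\cos(\pi m/2)/16$ and $V_6\equiv3-3z\pmod{z^2+1}$. Thus $|S_4|=3/16$.
\item The function $W_5(m)+1/25$ equals $1/5$ if $5\mid m$, and $0$ otherwise. Since $V_6\equiv1-z+z^2-z^4\pmod{z^5-1}$, we get $|S_5|\le1/5$.
\item If $\zeta$ has order $6$, then $|\alpha_\zeta|=1/36$ and $V_6(\zeta^{-r})\in\{4,-2\}$. Thus $|S_6|\le2/9$.
\end{itemize}
Since $\frac16+\frac3{16}+\frac15+\frac29<1$, we conclude that
$$
|b_6(t)-R(t)|<1,\qquad\text{where } R(t)=S_1+(-1)^j\frac{755r^2}{3840}+\delta r\chi(j).
$$
So $R(t)\ge0$ implies $b_6(t)\ge0$, and $R(t)\le-1$ implies $b_6(t)<0$.

\emph{Case 1: $5/2\le t\le13/2$.} Here $S_1$ increases with $t$, so
$$
R(t)\ge\frac{r^2(145r-755)}{3840}-\frac{2r}9>0 .
$$

\emph{Case 2: $t=3/2$.} Here $\chi(j)=0$. If $j$ is even, then $R(t)>0$. If $j$ is odd, then $r\equiv1\pmod4$. Hence $r\ge9$ and $R(t)\ge r^2(87r-755)/3840>0$.

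By Propositions~\ref{prop:ind} and~\ref{prop:5}, these two cases give $b_6(t)\ge0$ for all $t>1$.

\emph{Case 3: $t=1/2$.} Here $\chi(j)=1$. If $r\equiv1\pmod4$, then $j$ is even and $R(t)>0$. If $r\equiv3\pmod4$, then
$$
R(t)=\frac{r^2(29r-755)}{3840}+\theta r\qquad\text{with } 0<\theta<\frac14 .
$$
This is positive for $r\ge27$. For $7\le r\le23$, convexity gives $r(29r-755)\le-2024$, so $R(t)<-r/2+r/4<-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for odd $r\ge7$ and $7\le n\le10$}\label{sec:mid}
Let $7\le n\le10$ and $0<t\le n-\frac12$. By~\eqref{eq:S},
\begin{equation}\label{eq:three}
b_n(t)=S_1+(-1)^j\Omega+T,\qquad T=\sum_{d=3}^nS_d .
\end{equation}
We estimate the three terms separately.

\subsection{Bounds for the main terms $S_1$ and $\Omega$}
\begin{lemma}\label{lem:main}
The following bounds hold:
$$
\begin{array}{lll}
n=7:&S_1\ge0.0075\,r^4t,\quad&0.14\,r^2\le\Omega\le0.16\,r^2;\\
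n=8:&S_1\ge0.0044\,r^5t,&0\le\Omega\le0.14\,r^3;\\
n=9:&S_1\ge0.0027\,r^6t,&0\le\Omega\le0.11\,r^3;\\
n=10:\quad&S_1\ge0.0017\,r^7t,&0\le\Omega\le0.11\,r^4 .
\end{array}
$$
\end{lemma}
\begin{proof}
Write $\lambda_\pm=\lambda_{\pm1}$; their values are in Table~\ref{tab:moments}. By the product formulas for $\sinh$ and $\cosh$, we have $G_{\pm1}(z)=\prod_p(1+a_pz^2)^{-1}$ with $a_p>0$ and $\sum_pa_p=\lambda_\pm$. Hence $G_{\pm1}$ is even and $|[z^{2i}]G_{\pm1}(z)|\le\lambda_\pm^i$.

Put $\xi_\pm=t/\sqrt{\lambda_\pm}$. In all four cases $\xi_+<2.71$ and $\xi_-<2$. Therefore
$$
|Q^+_{2i+1}(t)|\le t\lambda_+^i\frac{\sinh\xi_+}{\xi_+}\le3t\lambda_+^i,\qquad
|Q^-_{2i}(t)|\le\lambda_-^i\cosh\xi_-\le4\lambda_-^i .
$$

Since $Q_1^+(t)=-t$, the term $a=n-3$ of $S_1$ in~\eqref{eq:S12} is $r^{n-3}t$ times
$$
\frac{-M^+_{n-3}}{n!\,(n-3)!}=0.00820\ldots,\quad0.00478\ldots,\quad0.00295\ldots,\quad0.00191\ldots
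$$
for $n=7,8,9,10$. As $r^2\ge49$, the other terms have total relative size at most
$$
3\sum_{1\le i\le(n-3)/2}\frac{|M^+_{n-3-2i}|}{|M^+_{n-3}|}\,\frac{(n-3)!}{(n-3-2i)!}\Bigl(\frac{\lambda_+}{49}\Bigr)^i .
$$
This is less than $0.071$, $0.076$, $0.078$, $0.080$, respectively, which proves the bounds for $S_1$.

Similarly, $Q_0^-(t)=1$, and the leading term of $\Omega$ is $r^{h-1}$ times $0.1458\ldots$, $0.1335\ldots$, $0.1042\ldots$, $0.0979\ldots$, where $h=\lfloor n/2\rfloor$. The other terms have total relative size at most
$$
4\sum_{1\le i\le(h-1)/2}\frac{|M^-_{h-1-2i}|}{M^-_{h-1}}\,\frac{(h-1)!}{(h-1-2i)!}\Bigl(\frac{\lambda_-}{49}\Bigr)^i<0.038 .
$$
The bounds for $\Omega$ follow.
\end{proof}

\subsection{An upper bound for the tail term $T$}
\begin{lemma}\label{lem:tail}
We have $|T|\le2r,\ 4r,\ 2r^2,\ 2r^2$ for $n=7,8,9,10$, respectively.
\end{lemma}
\begin{proof}
Let $\zeta$ have order $d\ge3$, so that $h=\lfloor n/d\rfloor\le3$. Since $\prod_{k=1}^{d-1}(1-\zeta^k)=d$,
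$$
|\alpha_\zeta|=\frac{\beta_\zeta}{d^{2h}h!},\qquad\text{where }
\beta_\zeta=\frac{|1-\zeta|}{\prod_{k=1}^{n-dh}|1-\zeta^k|}.
$$
If $d\le6$ and $d\nmid n$, then $\beta_\zeta\le1$, because $|1-\zeta^k|\ge1$ for $d\nmid k$. In every other case $\beta_\zeta\le2$. This is clear if $n-dh\le1$. Otherwise $d\in\{7,8\}$, and after cancellation the denominator has at most two factors, each greater than $3/4$.

We have $h\ge2$ only for $d=3$, for $d=4$ with $n\ge8$, and for $d=5$ with $n=10$. In these cases~\eqref{eq:kappa} gives $|\kappa_\zeta|\le\sqrt3$, $|\kappa_\zeta|\le5/2$ and $|\kappa_\zeta|<6$, respectively. We have $h=3$ only for $d=3$ with $n\ge9$, and then $\lambda_\zeta<49$. For $h=1,2,3$, the coefficient $[z^{h-1}]e^{xz}G_\zeta(z)$ equals
$$
1,\qquad x-i\kappa_\zeta,\qquad\tfrac12(x-i\kappa_\zeta)^2-\lambda_\zeta,
$$
so its absolute value is at most $1$, $|x|+6$, $x^2/2+67$. Summing over $\zeta$ gives
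$$
\sum_{d\ge3}|W_d(m)|\le e_0+e_1|x|+e_2x^2,
$$
with $e_i$ as in the table below. For example, when $n=7$ the sum is at most
$$
\frac{2(|x|+6)}{162}+\frac2{16}+\frac4{25}+\frac2{36}+\frac{12}{49}.
$$

In~\eqref{eq:S} we have $|x|=|ry_\ell-t|\le r\max(y_\ell,3/2)$, because $t<10<3r/2$. Put $\omega_i=\sum_\ell|\nu_\ell|\max(y_\ell,3/2)^i$. Then $|T|\le e_0\omega_0+e_1\omega_1r+e_2\omega_2r^2$, where
$$
\begin{array}{c|ccc|ccc}
n&e_0&e_1&e_2&\omega_0&\omega_1&\omega_2\\\hline
7&0.66&1/81&0&10&72&\\
8&0.71&0.021&0&14&116&\\
9&0.82&0.004&1/2187&18&178&2610.5\\
10&0.75&0.011&1/4374&22&263&4617.5
\end{array}
$$
For $r\ge7$, this gives the stated bounds.
\end{proof}

\subsection{Completion of the proof for $7\le n\le10$}
\begin{proposition}\label{prop:7}
For odd $r\ge7$ and $7\le n\le10$, the polynomial $F_{r,n}(q)$ is unimodal.
\end{proposition}
\begin{proof}
For $n=7,8$ the number $N$ is even, so $j$ is even when $t=1/2$. Thus~\eqref{eq:three} and Lemmas~\ref{lem:main} and~\ref{lem:tail} give
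\begin{align*}
b_7(\tfrac12)&\ge0.00375\,r^4+0.14\,r^2-2r,\\
b_7(t)&\ge0.01125\,r^4-0.16\,r^2-2r&&(1<t<7),\\
b_8(\tfrac12)&\ge0.0022\,r^5-4r,\\
b_8(t)&\ge0.0066\,r^5-0.14\,r^3-4r&&(1<t<8),\\
b_9(t)&\ge0.00135\,r^6-0.11\,r^3-2r^2&&(0<t<9),\\
b_{10}(t)&\ge0.00085\,r^7-0.11\,r^4-2r^2&&(0<t<10).
\end{align*}
Each right-hand side is positive at $r=7$. Its coefficients change sign only once, so it stays positive for $r\ge7$. Hence $b_n(t)>0$ for $0<t<n$. By Proposition~\ref{prop:6}, $b_6(v)\ge0$ for $v\ge7/2$. We may therefore apply Proposition~\ref{prop:ind} with $t_0=0$ to $n=7,8,9,10$ in turn.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:MSZ} and the results for $n\le3$ quoted after it, we may assume that $r$ is odd and $4\le n\le10$. For $r\ge7$, apply Propositions~\ref{prop:4}, \ref{prop:5}, \ref{prop:6} and~\ref{prop:7}.

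Let $r\in\{3,5\}$. The negative entries of Table~\ref{tab:small} show that unimodality fails in all the listed cases. For the others, we combine the table with Proposition~\ref{prop:ind}.

Since $F_{r,3}(q)$ is unimodal and $b_4(t)\ge0$ for $4<t<8$, we have $b_4(t)\ge0$ for all $t>4$. The table also gives $b_4(v)+b_4(v+5)\ge0$ and $b_5(v)\ge0$ for $0<v<5$. Hence $F_{r,5}(q)$ is unimodal. Next, $b_6(t)\ge0$ for $3<t<9$, and so for all $t\ge7/2$. Since $b_7(t)\ge0$ for $0<t<7$, the polynomial $F_{r,7}(q)$ is unimodal. For $r=5$, the last three rows of the table now give the unimodality for $n=8,9,10$ in turn.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lc} and~\ref{thm:general}}\label{sec:lc}
From now on $r$ has either parity and $v$ is a real variable. Let $A(j)$ and $D$ be as in Theorem~\ref{thm:general}. We have $A(j)=A(D-j)$, and induction on $n$ gives $A(j)>0$ for $0\le j\le D$. We begin with two elementary facts.

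\begin{lemma}\label{lem:elem}
{\rm(i)} We have $A(j-1)\le A(j)$ for $1\le j\le n$. If all $r_k$ are equal and $5\le j\le n$, the inequality is strict.

{\rm(ii)} Let $C\ge1$ be an integer. If $F(q)$ is strictly log-concave at every $C\le j\le D-C$, then $A(j-1)<A(j)$ for $C\le j\le D/2$.
\end{lemma}
\begin{proof}
(i) Adding $1$ to a largest part, and sending the empty partition to $(1)$, injects the partitions counted by $A(j-1)$ into those counted by $A(j)$. Suppose that all $r_k$ equal $r$. If $r\ge3$, the image omits the partitions consisting of $k,k$ and distinct parts less than $k$. If $r=2$, it omits those consisting of $k+1,k$ and distinct parts less than $k$. Both kinds exist for every $j\ge5$.

(ii) The ratios $\rho_j=A(j)/A(j-1)$ strictly decrease for $C\le j\le D+1-C$, and $\rho_j\rho_{D+1-j}=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We represent the multiplicities by independent tilted geometric variables, a standard device for random partitions~\cite{Fri93}. The idea of proving real-rootedness through convergence to a Hermite polynomial comes from~\cite{GORZ19}. In this subsection, $c$ denotes a positive absolute constant that may change from line to line, and $1/0=\infty$.

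\begin{lemma}\label{lem:geom}
Let $\rho\ge2$ be an integer, $0\le u\le1$, and $L=\min(\rho,2/u)$. Let $X$ take the values $a=0,\dots,\rho-1$ with probabilities $p_a$ proportional to $e^{-ua}$. Then, with absolute constants,
$$
\Var X\asymp L^2,\qquad\E X^3\ll L^3,\qquad|\E e^{i\theta X}|^2\le\frac1{1+cL^2\sin^2(\theta/2)} .
$$
\end{lemma}
\begin{proof}
Let $M=\lfloor L\rfloor\ge2$. Since $e^{-2}M\le\sum_{a<\rho}e^{-ua}\le L$, we have $p_a\asymp1/L$ for $0\le a<M$. Hence
$$
\E X^3\le\min\Bigl(\rho^3,\ p_0\sum_{a\ge0}a^3e^{-ua}\Bigr)\ll L^3,\qquad
\Var X=\frac12\sum_{a,b}p_ap_b(a-b)^2\gg L^2 .
$$
Also $\Var X\le(\E X^3)^{2/3}\ll L^2$.

For the last bound, we may assume $0<\theta\le\pi$. Put $\psi=\E e^{i\theta X}$ and $\xi=L\sin(\theta/2)$. As $p_a$ is nonincreasing, $|(1-e^{i\theta})\psi|\le2p_0$. So $|\psi|\le C_0/\xi$ for an absolute constant $C_0$, which suffices if $\xi\ge2C_0$. Otherwise $L\theta\ll1$, so $H=\min(M-1,\lfloor\pi/\theta\rfloor)\gg L$. Then
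$$
1-|\psi|^2=\sum_{a,b}p_ap_b\bigl(1-\cos((a-b)\theta)\bigr)\gg\frac{\theta^2}{L^2}\sum_{0\le a,b\le H}(a-b)^2\gg\xi^2,
$$
and $|\psi|^2\le1-c\xi^2\le(1+c\xi^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to prove the assertion about zeros. Indeed, its case $d=2$ and Lemma~\ref{lem:elem} give unimodality once $C_d$ is large enough.

Replacing $j$ by $D-d-j$ reverses the Jensen polynomial. So if no $C_d$ exists, there is a sequence of counterexamples with
$$
j\le D/2,\qquad j\to\infty,\qquad K^2/n\to0 .
$$
All limits below are taken along this sequence.

\medskip\noindent\textbf{Step 1: The tilted distribution.}
For $\tau\ge0$, let $X_1,\dots,X_n$ be independent, with $\Pr(X_k=a)$ proportional to $e^{-\tau ka}$ for $0\le a<r_k$. Put $Y=\sum_kkX_k$. Then $\Pr(Y=a)=A(a)e^{-\tau a}/F(e^{-\tau})$. The mean of $Y$ is continuous in $\tau$, equals $D/2$ at $\tau=0$, and tends to $0$ as $\tau\to\infty$. Choose $\tau$ with $\E Y=j$. If $\tau>0$, then
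$$
j\le\sum_{k\ge1}\frac k{e^{\tau k}-1}\le\frac{\pi^2}{6\tau^2}.
$$
Thus $\tau\to0$, and $m=\min(n,\lfloor1/\tau\rfloor)\to\infty$. Lemma~\ref{lem:geom} applies to $X_k$ for $k\le m$, with parameter $L_k=\min(r_k,2/(\tau k))$. Put
$$
w=\max_{k\le m}kL_k,\qquad\Sigma^2=\sum_{k\le m}k^2L_k^2,\qquad L=\min\Bigl(\min_kr_k,\frac2{\tau m}\Bigr)\ge2 .
$$
Since $L_k\ge L$, we have $w\ge m$ and $\Sigma^2\ge L^2m^3/3$. If $m=n$, then $w\le KLm$. If $m<n$, then $w\le2/\tau<2(m+1)\le2Lm$. It follows that
\begin{equation}\label{eq:R}
R:=\Sigma^2/w^2\to\infty,\qquad\text{and eventually}\quad\Sigma\le w\sqrt m\le Lm^2 .
\end{equation}

For $m<k\le n$ we have $\tau k>1$, so $\E X_k^2\le\E X_k^3\ll e^{-\tau k}$. These indices contribute $O(m^3)$ to $\sigma^2=\Var Y$, and $O(m^4)$ to $\sum_k\E(kX_k)^3$. Together with Lemma~\ref{lem:geom}, this gives
$$
\sigma\asymp\Sigma,\qquad\sum_{k=1}^n\E|kX_k-k\E X_k|^3\ll w\Sigma^2=o(\sigma^3).
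$$
Let $\varphi(\theta)=\E e^{i\theta(Y-j)}$. By Lyapunov's central limit theorem,
\begin{equation}\label{eq:clt}
\varphi(v/\sigma)\to e^{-v^2/2}\qquad\text{for every real } v .
\end{equation}

\medskip\noindent\textbf{Step 2: Upper bounds for $\varphi$.}
We use the inequality $1+\eta x\ge(1+x)^\eta$, valid for $x\ge0$ and $0\le\eta\le1$. If $|\theta|\le\pi/m$, Lemma~\ref{lem:geom} gives
$$
|\varphi(\theta)|^2\le\prod_{k\le m}(1+ck^2L_k^2\theta^2)^{-1}\le(1+cw^2\theta^2)^{-R}.
$$
Now $w^2\asymp\sigma^2/R$, and $(1+x/R)^R$ increases with $R$. So once $R\ge d+2$,
\begin{equation}\label{eq:major}
|\varphi(v/\sigma)|\le\Bigl(1+\frac{cv^2}{d+2}\Bigr)^{-(d+2)/2}\qquad\text{for }|v|\le\pi\sigma/m .
\end{equation}

If $\pi/m\le|\theta|\le\pi$, then $|\sin(\theta/2)|\ge1/m$, and
$$
\sum_{k\le m}\sin^2\frac{k\theta}2=\frac m2+\frac14-\frac{\sin((2m+1)\theta/2)}{4\sin(\theta/2)}\ge\frac m4 .
$$
Hence $|\varphi(\theta)|^2\le(1+cL^2)^{-m/4}$. As $L\ge2$, this gives $|\varphi(\theta)|\le L^{-cm}$. By~\eqref{eq:R},
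\begin{equation}\label{eq:minor}
\sigma^{d+1}\max_{\pi/m\le|\theta|\le\pi}|\varphi(\theta)|\to0 .
\end{equation}

\medskip\noindent\textbf{Step 3: The Hermite limit.}
By Fourier inversion,
$$
J(X):=\sum_{a=0}^d\binom da\Pr(Y=j+a)X^a=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\theta)(1+Xe^{-i\theta})^d\,d\theta .
$$
For fixed real $\xi$, substituting $\theta=v/\sigma$ gives
$$
\sigma^{d+1}J\Bigl(-1+\frac\xi\sigma\Bigr)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\varphi(v/\sigma)\bigl(\sigma(1-e^{-iv/\sigma})+\xi e^{-iv/\sigma}\bigr)^d\,dv .
$$
The last factor has absolute value at most $(|v|+|\xi|)^d$. By \eqref{eq:clt}, \eqref{eq:major}, \eqref{eq:minor} and dominated convergence, the right-hand side tends to
$$
\frac1{2\pi}\int_{\mathbb R}e^{-v^2/2}(\xi+iv)^d\,dv=\frac{\mathrm{He}_d(\xi)}{\sqrt{2\pi}} .
$$
The Hermite polynomial $\mathrm{He}_d$ has $d$ simple real zeros, so it takes alternating signs at some $d+1$ points. Therefore $J$ eventually has $d$ distinct real zeros. But $J(e^\tau X)$ is a positive multiple of $\sum_a\binom daA(j+a)X^a$. This contradiction proves the theorem.
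\end{proof}

\subsection{Log-concavity for fixed $n\ge5$}
Let $f_n$ be the density of $U_1+2U_2+\cdots+nU_n$, where the $U_k$ are independent and uniform on $[0,1]$. Then, for $n\ge2$,
\begin{equation}\label{eq:f}
f_n(y)=\frac1n\int_{y-n}^yf_{n-1}(v)\,dv=\frac1{n!\,(n-1)!}\sum_{\ell=0}^Nu_\ell(y-\ell)_+^{n-1},
\end{equation}
where $x_+=\max(x,0)$. Thus $f_n$ is piecewise polynomial, of class $C^{n-2}$, and positive on $(0,N)$. It is log-concave, being a convolution of log-concave densities. In this subsection, implied constants depend only on $n$.

\begin{lemma}\label{lem:spline}
Let $n\ge5$ and $f=f_n$. Then $f'(y)^2-f(y)f''(y)\gg y^{2n-4}$ for $0<y\le N/2$.
\end{lemma}
\begin{proof}
On $(0,1]$, the function $f$ is a positive multiple of $y^{n-1}$, and the claim is clear. By compactness, it remains to prove that $f'^2-ff''>0$ at each $y\in[1,N/2]$.

Put $g=f_{n-1}$. Then $g(y)>0$, because $N/2<N-n$. By~\eqref{eq:f},
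\begin{align*}
n^2(f'^2-ff'')(y)={}&\int_{y-n}^y\bigl(g(y)g'(v)-g'(y)g(v)\bigr)\,dv\\
&+\int_{y-n}^y\bigl(g'(y-n)g(v)-g(y-n)g'(v)\bigr)\,dv .
\end{align*}
Both integrands are continuous, and they are nonnegative since $g$ is log-concave. Suppose that the first vanishes identically. Then $g$ is an exponential function on $[y-n,y]$. Being piecewise polynomial, it is a positive constant there.

Now let $k\ge3$, and suppose that $f_k$ is a positive constant on an interval of length greater than $k$. Since $kf_k'(v)=f_{k-1}(v)-f_{k-1}(v-k)$, the function $f_{k-1}$ has period $k$ on an interval of length greater than $2k$. It is unimodal, hence constant there, and the constant is positive by~\eqref{eq:f}. Descending from $k=n-1$, we find that $f_2$ is positive on an interval of length greater than $6$. This is impossible, as $f_2$ is supported on $[0,3]$.
\end{proof}

\begin{proposition}\label{prop:fixed}
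For each $n\ge5$, there is a constant $C=C(n)$ such that~\eqref{eq:lc} holds for all $r\ge2$.
\end{proposition}
\begin{proof}
Let $p_n(m)=[q^m]\prod_{k=1}^n(1-q^k)^{-1}$. The proof of Lemma~\ref{lem:waves} applies to $p_n$, with $k$ running over $1,\dots,n$ and $x=m+N/2$. Each pole $\zeta\ne1$ has order at most $\lfloor n/2\rfloor\le n-3$. Hence there is a constant $\gamma=\gamma(n)$ such that
$$
p_n(m)=\frac{x_+^{n-1}}{n!\,(n-1)!}-\gamma\frac{x_+^{n-3}}{n!\,(n-3)!}+O(1+x_+^{n-4}).
$$
This also holds for $m<0$, since then $x_+$ is bounded.

Write $A=A_{r,n}$ and $f=f_n$. By symmetry we may assume $1\le j\le D_{r,n}/2$, so that $y=(j+N/2)/r$ lies in $(0,N/2]$. From $A(j)=\sum_\ell u_\ell p_n(j-r\ell)$ and~\eqref{eq:f}, we obtain
$$
A(j+e)=r^{n-1}f(y+e/r)-\gamma r^{n-3}f''(y+e/r)+O(j^{n-4})\qquad(e=-1,0,1).
$$
Also $f\in C^3$, and $|f^{(i)}(v)|\ll v^{n-1-i}$ for $v>0$ and $i\le3$. Taylor's formula therefore gives $A(j)=r^{n-1}f(y)+O(j^{n-3})$ and
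$$
A(j\pm1)=A(j)\pm r^{n-2}f'(y)+\tfrac12r^{n-3}f''(y)+O(j^{n-4}).
$$
Consequently
$$
A(j)^2-A(j-1)A(j+1)=r^{2n-4}\bigl(f'(y)^2-f(y)f''(y)\bigr)+O(j^{2n-5}).
$$
By Lemma~\ref{lem:spline}, the main term is $\gg(ry)^{2n-4}\ge j^{2n-4}$. It dominates once $j\ge C(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lc}}
\begin{proof}[Proof of Theorem~\ref{thm:lc}]
For $n\ge C_2$, inequality~\eqref{eq:lc} is Theorem~\ref{thm:general} with $d=2$ and $K=1$. Proposition~\ref{prop:fixed} covers the finitely many $n$ with $5\le n<C_2$. So~\eqref{eq:lc} holds with a single integer $C$.

By Lemma~\ref{lem:elem}(ii), $B_{r,n}(j)>0$ for $C\le j\le D_{r,n}/2$. Now let $5\le j<C$. If $n\ge C$, then $B_{r,n}(j)>0$ by Lemma~\ref{lem:elem}(i). If $r\ge C$, then $B_{r,n}(j)=c_n(j)>0$ by~\eqref{eq:uc}. This proves~\eqref{eq:strict} whenever $\max(r,n)\ge C$.

Finally, Proposition~\ref{prop:4} gives $B_{r,4}(D_{r,4}/2-1)<0$ for every odd $r\ge7$. Thus~\eqref{eq:strict} fails infinitely often for $n=4$. By Lemma~\ref{lem:elem}(ii), no constant $C$ works in~\eqref{eq:lc} for $n=4$ either.
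\end{proof}

\begin{remark}
For $j\le\min(r-1,n)$ we have $A_{r,n}(j)=p(j)$. By Theorem~\ref{thm:lc} and~\cite{DP15,Nic78}, if $\min(r,n)$ is sufficiently large, then $F_{r,n}(q)$ is strictly log-concave at every $26\le j\le D_{r,n}-26$. The number $26$ cannot be lowered, since $p(25)^2<p(24)p(26)$.
\end{remark}

\appendix
\section{Tables}\label{app}
Expanding $\prod_{k\le n}(1-z^k)$ gives the following polynomials, where $P=1-z-z^2+z^5+z^7$:
\begin{align*}
V_5&=P+z^6,\\
V_6&=P+z^7-z^9-z^{10},\\
V_7&=P+z^8-z^{10}-z^{11}-2z^{12},\\
V_8&=P+z^9-z^{11}-2z^{12}-z^{13}-z^{15}+z^{16}+z^{17}+z^{18},\\
V_9&=P+z^{10}-2z^{12}-z^{13}-z^{14}-z^{15}+z^{17}+z^{18}+z^{19}+2z^{20}+z^{21}+z^{22},\\
V_{10}&=P+z^{11}-z^{12}-z^{13}-z^{14}-2z^{15}+z^{18}+z^{19}+z^{20}+z^{21}+3z^{22}\\
&\qquad-z^{25}-z^{26}-2z^{27}.
\end{align*}
Table~\ref{tab:moments} follows from these and~\eqref{eq:kappa}. Table~\ref{tab:small} is obtained by iterating~\eqref{eq:Brec}.

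\begin{table}[ht]
\caption{The moments $M_a^\pm$ and the constants $\lambda_\pm$.}\label{tab:moments}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{rllcc}
\toprule
$n$&$M^+_{n-3},\ M^+_{n-5},\ \dots$&$M^-_{\lfloor n/2\rfloor-1},\ M^-_{\lfloor n/2\rfloor-3},\ \dots$&$\lambda_+$&$\lambda_-$\\
\midrule
5&$-\frac{15}2,\ 2$&$7$&$\frac94$&$\frac{61}{12}$\\
6&$-\frac{261}4,\ 3$&$\frac{151}2,\ -2$&$\frac{15}4$&$\frac{79}{12}$\\
7&$-992,\ 16,\ -2$&$112,\ -2$&$\frac{139}{24}$&$\frac{305}{24}$\\
8&$-23166,\ 162,\ -6$&$2462,\ -10$&$\frac{203}{24}$&$\frac{123}8$\\
9&$-\frac{12361355}{16},\ \frac{10585}4,\ -35,\ 4$&$\frac{7687}2,\ -10$&$\frac{71}6$&$\frac{51}2$\\
10&$-\frac{1119522175}{32},\ \frac{517325}8,\ -\frac{775}2,\ 10$&$\frac{577625}4,\ -163,\ 4$&$16$&$\frac{89}3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The values $b_n(t)$ for $r=3$ and $r=5$.}\label{tab:small}
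$\begin{array}{cc|rrrrrrrrrr}
r&n&2t=1&3&5&7&9&11&13&15&17&19\\\hline
3&4&1&-1&2&0&1&0&2&0&1&0\\
&5&0&1&0&2&0&2&1&2&1&1\\
&6&-1&3&-1&3&0&4&1&4&1&4\\
&7&2&0&3&1&5&2&5&4&6&4\\
&8&4&-1&7&0&10&3&11&5&13&7\\
&9&-2&7&3&11&8&16&12&19&16&22\\
&10&-6&15&4&25&12&34&22&41&29&47\\\hline
5&4&2&-1&3&-1&3&1&3&0&4&1\\
&5&2&0&3&2&4&3&6&4&6&5\\
&6&7&-2&9&3&13&4&18&9&18&12\\
&7&6&4&18&14&27&26&35&34&46&41\\
&8&26&7&55&38&86&67&115&94&141&122\\
&9&41&59&131&159&228&245&323&337&401&423\\
&10&138&173&457&482&761&792&1058&1083&1349&1359
\end{array}$
\end{table}

\clearpage
\end{document}
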